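\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bc}{\mathbf c}
\newcommand{\gk}{\mathsf k}
\DeclareMathOperator{\gr}{gr}
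\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title[Flag varieties and wild ramification]{Twisted flag varieties over
semiglobal fields in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a twisted flag variety over a semiglobal field which has points at
all divisorial valuations. For every reductive group and every residue field
of positive characteristic, we show that $Z$ has a point at each real valuation
whose field of constants is finite over the base. This gives a local-global
principle with no restriction on the residue characteristic, at the price of
one extra condition over infinite constant extensions. Norms of maximal volume
on the Lie algebra take the place of loop torsors.
\end{abstract}

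\maketitle

\section{Introduction}

Let $K$ be a field which is complete for a discrete valuation $v$. Its residue
field has characteristic $p>0$ and may be imperfect. Let $F$ be the function
field of a smooth projective geometrically integral $K$--curve. We call a
valuation of $F$ \emph{divisorial} if it extends $v$ and its residue field is
transcendental over that of $K$.

Gille and Parimala \cite[th.~1.1]{GP} proved that a twisted flag variety over
$F$ satisfies the local-global principle for the discrete valuations coming
from models, provided that $p$ is prime to the order of the automorphism group
of the absolute root system. This always excludes $p=2$, and it excludes
$p\le 7$ in type $E_8$. Their patching argument needs no such hypothesis and
gives the principle for the set of all rank one valuations \cite[cor.~4.7]{GP}.
The hypothesis enters in the passage from discrete valuations to the other
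ones. That step uses loop torsors \cite{Gi}, which describe only tame
ramification.

We make this passage for all groups and all $p$, outside one family of
valuations. For a rank one valuation $w$ of $F$, let $K(w)$ be the separable
algebraic closure of $K$ in the completion $F_w$.

\begin{theorem}\label{main}
\emph{(see Th.~\ref{thm_val})} Let $Z$ be a twisted flag variety of an
arbitrary reductive $F$--group, with $Z(F_u)\ne\emptyset$ for every divisorial
valuation $u$. Then $Z(F_w)\neq\emptyset$ for every real valuation $w$
extending $v$ such that $K(w)/K$ is finite.
\end{theorem}

This covers all valuations of rational rank two. It also covers valuations
which are not Abhyankar, for example those given in characteristic $p$ by
embedding $F$ in the completed perfection of $K$.

\begin{theorem}\label{main2}
\emph{(see Th.~\ref{thm_lgp})} A twisted flag variety $Z$ of an arbitrary
reductive $F$--group has an $F$--point if and only if

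\emph{(i)} $Z(F_u)\ne\emptyset$ for all discrete valuations $u$ coming from
models, and

\emph{(ii)} $Z(F\otimes_KL)\neq\emptyset$ for all infinite separable algebraic
extensions $L/K$.
\end{theorem}

Our aim was to dispense with (ii) as well, and we have not achieved this.
The principle for discrete valuations alone is not proved here in bad
characteristic; Remark~\ref{rem_gap} says where the argument stops.

The earlier comparisons between discrete and general valuations that we know
of require either that the relevant primes be invertible or that the group have
good reduction. Besides \cite{GP}, see \cite{CTPS,Me,BGG} for quadrics with
$p\ne2$, \cite{RS} for generalized Severi--Brauer varieties, and \cite{GP2,BS}
for torsors. Our argument uses no classification. It applies in particular to
wildly ramified groups of type $E_8$ when $p=2$ or $3$.

The tool is a variational problem for norms on the Lie algebra. A norm of
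maximal volume detects isotropy by finitely many congruences, and the maximal
volume is a concave function along annuli. Several ingredients are borrowed.
Optimizing a lattice by invariant theory goes back to Langton \cite{La} and
Koll\'ar \cite{Ko}; see also \cite{SW}. Deducing piecewise linearity from
convexity and integrality is an idea of Kedlaya and Tynan \cite{KT}. Adjoining
a generic centre of a disc is Dwork's device, applied to points of type $4$ by
Kedlaya \cite{Ke}.

The paper is arranged as follows. Section \ref{sec_small} contains the group
theory, and section \ref{sec_norms} treats the variational problem over one
valued field. In section \ref{sec_fam} the field varies. We obtain there a
substitute for loop torsors on annuli (Th.~\ref{thm_annulus}) and a bound for
the degrees of the bad residue classes of a disc (Th.~\ref{thm_disc}). Section
\ref{sec_lgp} deduces the two theorems above. An appendix constructs the
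orthogonal bases that we need.

\medskip

\noindent{\bf Conventions and notation.}
$(a)$ A twisted flag variety is the variety of parabolic subgroups of a given
Galois stable type. A semisimple group is isotropic if it contains
$\mathbb G_m$, or equivalently a proper parabolic subgroup.

\smallskip

\noindent $(b)$ Valuations are additive and $v(K^\times)=\ZZ$. The graded field
of a valued field $E$ is $\gr E$. In graded rings and modules we consider only
homogeneous elements; linear algebra then works as usual \cite{TW}.

\smallskip

\noindent $(c)$ Analytic spaces are those of Berkovich, and $\cH(\xi)$ is the
completed residue field at $\xi$. On the line with coordinate $y$, the point
$\eta_r$ is given by $v_r(\sum a_iy^i)=\inf\,(v(a_i)+ir)$. Analytic local rings
are henselian and their residue fields are henselian valued fields
\cite[2.1.5, 2.3.3]{Be}. Hence a smooth scheme with an $\cH(\xi)$--point has a
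section near $\xi$. In particular isotropy is an open condition.

\section{Small cocharacters and structure maps}\label{sec_small}

In this section $E$ is a field of characteristic $0$ or $p$, and $G\neq 1$ is a
semisimple simply connected $E$--group with Lie algebra $\fg$ of dimension $d$.
We put $q=p$ if $p$ is odd and $q=4$ if $p=2$.

\subsection{Recognizing isotropy modulo $q$}
A cocharacter is \emph{small} if it is nontrivial and its weights on $\fg$ lie
in $[-2,2]$.

\begin{lemma}\label{lem_small}
If $G$ is isotropic, it has a small cocharacter defined over $E$.
\end{lemma}

\begin{proof}
The relative roots of a maximal split torus are part of a root datum
\cite[C.2.15]{CGP}. Take the coroot of a relative root of maximal length.
\end{proof}

Let $T$ be a maximal torus of $G_{\bar E}$ and let $\mathcal W$ be the
automorphism group of its root system. An element of $X_*(T)/q$ is a
homomorphism $\mu_q\to T$, so it grades each representation by $\ZZ/q$. A
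closed embedding $G\subset\GL(V)$ is \emph{separating} if any two elements of
$X_*(T)/q$ for which the graded pieces of $V$ have the same dimensions are
conjugate under $\mathcal W$.

\begin{lemma}\label{lem_sep}
The group $G$ has a separating representation over $E$.
\end{lemma}

\begin{proof}
Take a representation over a finite Galois splitting field, add its twists by
the pinned automorphisms, and restrict scalars to $E$. The characters so
obtained span $\mathbb C[X^*(T)]^{\mathcal W}$. They therefore separate the
$\mathcal W$--orbits in $X_*(T)/q$, viewed as the $q$--torsion of
$X_*(T)\otimes\mathbb C^\times$. Choose finitely many such representations
which do so, one of them faithful. For suitable positive multiplicities, the
character of their sum takes distinct values on distinct orbits. These values
depend only on the dimensions of the graded pieces.
\end{proof}

We fix a separating $V$ and put $n=\dim V$. The \emph{type} of a cocharacter is
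the family $(m_i)_{i\in\ZZ}$ of the multiplicities of its weights on $V$. A
\emph{small type} is the type of a small cocharacter of $G_{\bar E}$.

\begin{lemma}\label{lem_modq}
Let $(m_i)$ be a small type. Let $V=\bigoplus_{a\in\ZZ/q}V_a$ be a grading over
$E$ with $\dim V_a=\sum_{i\equiv a}m_i$. Assume that over $\bar E$ it comes from
a homomorphism of $\mu_q$ into a maximal torus of $G$. Then $G$ is isotropic.
\end{lemma}

\begin{proof}
The grading is an $E$--homomorphism $j:\mu_q\to G$. Its connected centralizer
$C$ is smooth \cite[A.8.10]{CGP}, and $C_{\bar E}$ contains a maximal torus of
$G_{\bar E}$ through which $j$ factors. By conjugacy $j$ factors through every
maximal torus of $C$, hence through a maximal $E$--torus $T$. So $j$ is a Galois
invariant element of $X_*(T)/q$. Since $V$ is separating, it is the class of a
small cocharacter $\lambda$.

For $\sigma$ in the Galois group, $\nu=(\sigma\lambda-\lambda)/q$ lies in the
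coroot lattice, and $|\langle a,\nu\rangle|\le4/3$ for all roots $a$. Suppose
that $\nu\neq0$ and write $\nu=\sum a_i^\vee$ with as few coroots as possible.
Then $\langle a_i,a_j^\vee\rangle\ge0$ for all $i,j$, so that
$\langle a_1,\nu\rangle\ge2$, a contradiction. Thus $\lambda$ is defined over
$E$.
\end{proof}

\subsection{The structure maps}
Put $\fe=\End(V)$ and $\fs=\fe/\fg$, with projection $\pi:\fe\to\fs$. When
$p=2$ we need one more map $\kappa$ with values in $\fs$.

If $E$ has characteristic $0$, we put $\kappa=\frac12\pi$, defined on $\fe$.
If $E$ has characteristic $2$, then $\kappa$ is defined on $\fg$, which is
stable under squaring. For $X\in\fg$, smoothness gives an element $Y\in\fe$,
unique modulo $\fg$, such that $1+Xs+Ys^2\in G(E[s]/s^3)$. We put
$\kappa(X)=\pi(Y)$. Rescaling and multiplying such points shows that $\kappa$ is
a quadratic map with
\begin{equation}\label{eq_polar}
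\kappa(X+X')=\kappa(X)+\kappa(X')+\pi(XX').
\end{equation}
In both cases $\kappa_j(X)=\kappa(X^{2^j})$ is a homogeneous polynomial map
$\fg\to\fs$ of positive degree.

The \emph{structure maps} are the inclusion $\fg\to\fe$, the projection $\pi$,
the bracket $\fg\oplus\fg\to\fg$ and, if $p=2$, the maps $\kappa_j$ for
$0\le j\le 2n+1$. They are $G$--equivariant and commute with extension of
scalars.

We fix reference bases of $V$, $\fg$ and $\fs$, the last two being normalized
so that together they give the standard generator of $\det\fe$. Let
$\wp\in\bigwedge^d\fe$ be the wedge of the basis of $\fg$.

\begin{lemma}\label{lem_inv}
There is a homogeneous $\GL(V)$--invariant polynomial $I$ on $\bigwedge^d\fe$,
of positive degree and with coefficients in the prime ring, such that
$I(\wp)\neq0$.
\end{lemma}

\begin{proof}
We may assume that $E$ is algebraically closed. Let $\fn$ be the ideal of $\fg$
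which annihilates all composition factors of $V$. It is stable under $T$. It
meets $\Lie T$ trivially because the weights of $V$ generate $X^*(T)$. It
contains no root space $\fg_a$, because $a^\vee$ is primitive in $X_*(T)$ and so
$0\ne[\fg_a,\fg_{-a}]\subset\Lie T$. Hence $\fn=0$.

If no $I$ exists, Kempf's theorem \cite[3.4, 3.5]{Kem} gives a cocharacter
$\theta$ of $\GL(V)$ with $\lim_{t\to0}\theta(t)\wp=0$ whose parabolic subgroup
contains $G$. The filtration of $V$ defined by $\theta$ is then $G$--stable.
Since $\fn=0$, the Lie algebra $\fg$ acts faithfully on the associated graded
space. This means that the limit is not $0$, a contradiction.
\end{proof}

\section{Norms of maximal volume}\label{sec_norms}

We keep the notation. The field $E$ now carries a valuation $v$ of residue
characteristic $p$, with values in a totally ordered abelian group $\Xi$, with
ring $\cO$ and maximal ideal $\fm$.

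\subsection{Admissible triples}
A \emph{norm} on a finite dimensional space $U$ is a function
\[
\alpha\Bigl(\sum t_ie_i\Bigr)=\min\,(v(t_i)+a_i),\qquad a_i\in\Xi .
\]
We call $(e_i)$ an orthogonal basis and $(a_i)$ its weights. By Gaussian
elimination, every flag in $U$ has an adapted orthogonal basis, so subspaces
and quotients inherit norms. We write $U^\circ=\{\alpha\ge0\}$ and
$U^{\circ\circ}=\{\alpha>0\}$. The sign $\equiv$, when no modulus is given,
means congruence modulo $U^{\circ\circ}$ or $\fm$.

The volume of $\alpha$ is $\vol\alpha=\sum a_i-v(\det(e_i))$, the determinant
being taken in the reference basis. If $\alpha\ge\alpha'$, then Cramer's rule
gives
\begin{equation}\label{eq_cramer}
\alpha'\ge\alpha-(\vol\alpha-\vol\alpha').
\end{equation}
A polynomial map $f:U\to U'$ of normed spaces is \emph{integral} if
$f(\sum t_ie_i)$ has norm $\ge0$ over the field $E(t_1,t_2,\dots)$ equipped with
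the monomial valuation $v(t_i)=-a_i$. This is one inequality for each
coefficient of $f$. Integral maps are stable under composition and under
extension of scalars, and they respect congruences.

A norm $\alpha$ on $V$ induces the operator norm on $\fe$, again denoted by
$\alpha$, and a quotient norm $\beta_\alpha$ on $\fs$.

\begin{definition}
A triple $\bc=(\alpha,\beta,\gamma)$ of norms on $V$, $\fs$, $\fg$ is
\emph{admissible} if the structure maps are integral. It is \emph{exact} if
moreover $\beta=\beta_\alpha$. We put
\[
\Phi(\bc)=\vol\gamma-(d+1)\vol\beta .
\]
\end{definition}

Fix bases of the three spaces, and let $c_\mu$ be the coefficients of the
structure maps in these bases. For the triple with these orthogonal bases and
with weight vector $a$, admissibility and $\Phi$ take the form
\begin{equation}\label{eq_LP}
\langle\mu,a\rangle\le v(c_\mu)\ \text{ for all }\mu,
\qquad \Phi=\ell(a)-v(\Delta).
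\end{equation}
Here $\langle\mu,\cdot\rangle$ and $\ell$ are linear forms with integer
coefficients which do not depend on the bases, and $\Delta$ is a monomial in
the determinants of the bases. Each maximal minor $g$ of $\pi$ then satisfies an
inequality $v(g)\ge\langle\mu_g,a\rangle$, and the least of the differences is
$\vol\beta-\vol\beta_\alpha$. By \eqref{eq_cramer}, the triple is exact if and
only if one of these inequalities is an equality.

\begin{lemma}\label{lem_delta}
Assume that $\Xi=\RR$, and let $\delta$ be the supremum of $\Phi$ over the
admissible triples.

\emph{(1)} Let $s\ge 0$. If $I(\wp)^{-1}$ and the coefficients of the structure
maps in the reference bases have valuation $\ge-s$, then $|\delta|\le Cs$, where
$C$ depends only on $n$.

\emph{(2)} There is an integer $N\geq 1$, depending only on $n$, such that if
$\Gamma=v(E^\times)$ is discrete, then $\delta$ is attained by a triple with
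weights in $\frac1N\Gamma$. In particular $\delta\in\frac1N\Gamma$.
\end{lemma}

\begin{proof}
(1) The reference bases with constant weights $0,s,-s$ give an admissible
triple, whence the lower bound. For any admissible triple we have
$\vol\gamma\le\vol(\alpha|_\fg)$ and
$\vol\beta\ge\vol\beta_\alpha=-\vol(\alpha|_\fg)$. The number
$\vol(\alpha|_\fg)$ is the norm of $\wp$. Computing $I$ in an orthogonal basis
of $V$, we find $v(I(\wp))\ge\deg I\cdot\vol(\alpha|_\fg)$. So
$\Phi\le(d+2)s$.

(2) For fixed bases, \eqref{eq_LP} is a feasible and bounded linear program. It
has an optimal solution in $\frac1N\Gamma$, where $N$ is a common multiple of
the nonzero minors of the matrix of the forms $\langle\mu,\cdot\rangle$. As the
bases vary, the optima range over a subset of $\frac1N\Gamma$ which is bounded
above.
\end{proof}

\subsection{Certificates}

\begin{definition}\label{def_cert}
Let $\bc$ be admissible. A \emph{certificate} for $\bc$ is a pair
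$(X,Y)\in\fg^\circ\times\fe^\circ$ which satisfies, for some small type $(m_i)$,
the following congruences.

If $p$ is odd: $\det(u+X)\equiv\prod(u+i)^{m_i}$. (Here $Y$ plays no role.)

If $p=2$: $\kappa_j(X)\equiv\pi(Y)$ for $n+1\le j\le2n+1$, and
\[
\det\bigl(u+sX^{2^{n+1}}+tY\bigr)\equiv
\prod\Bigl(u+is+\binom i2t\Bigr)^{m_i}\quad\text{in }\cO[u,s,t].
\]
\end{definition}

A pair congruent to a certificate is a certificate. For $p=2$ we write
$X_j=X^{2^j}$ and $D_j=X_{j+1}-X_j$, so that
\begin{equation}\label{eq_D}
D_{j+1}=D_j^2+2X_jD_j .
\end{equation}
Note that $\binom i2\equiv\lfloor i/2\rfloor$ modulo $2$.

\begin{proposition}\label{prop_cert}
Assume that $\Xi=\RR$ and that $E$ is complete. If an exact triple has a
certificate, then $G$ is isotropic.
\end{proposition}

\begin{proof}
In each case we produce a grading as in Lemma \ref{lem_modq}. We use the fact
that, over $\bar E$, a semisimple element of the Lie algebra of a smooth affine
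group is tangent to a maximal torus \cite[11.8]{Bo}.

\smallskip

\noindent\emph{The case $p$ odd.} By Hensel's lemma, the residues of the
eigenvalues of $X$ grade $V$ by $\ZZ/p$ over $E$, with the required dimensions.
Let $T$ be a maximal torus of $G_{\bar E}$ to which the semisimple part $X_s$ is
tangent. The weights of $V$ generate $X^*(T)$, so the residue of $d\chi(X_s)$
defines a homomorphism $X^*(T)\to\ZZ/p$. It induces our grading.

\smallskip

\noindent\emph{The case $p=2$, first step.} The residual eigenvalues of $X$ are
$0$ and $1$, so $D_0^n\equiv0$. By \eqref{eq_D}, we have
$D_j\in\fe^{\circ\circ}$ for $j\ge n$ and $D_j\to0$. Hence $X_j$ converges to an
idempotent $e\equiv X_{n+1}$. In characteristic $2$ we have $e\in\fg$. We show
that $\kappa(e)\equiv\pi(Y)$.

Let $\fn$ be the set of those $Z\in\fe^{\circ\circ}$ in the domain of $\kappa$
for which $\kappa(Z)\equiv0$. It is an $\cO$--module, by \eqref{eq_polar} in
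characteristic $2$. It contains $2\fe^{\circ\circ}$, and it is open, hence
closed, in the domain of $\kappa$. By assumption it contains
$D_{n+1},\dots,D_{2n}$. Let $j>n$, let $\theta_1,\dots,\theta_n$ be the
eigenvalues of $D_j$, and put
\[
P(u)=\prod_{S\subset\{1,\dots,n\}}\Bigl(u-\sum_{i\in S}\theta_i\Bigr)\in\cO[u].
\]
This polynomial is monic of degree $2^n$, has no constant term, is additive
modulo $2$, and annihilates $D_j$. By \eqref{eq_D} we have
$D_{j+i}\equiv D_j^{2^i}$ modulo $2\fe^{\circ\circ}$. It follows that
\[
D_{j+n}\in\cO D_j+\dots+\cO D_{j+n-1}+2\fe^{\circ\circ}.
\]
So $\fn$ contains all $D_j$ with $j>n$, and hence their sum $e-X_{n+1}$. Thus
$\kappa(e)\equiv\kappa(X_{n+1})\equiv\pi(Y)$. By exactness, we may replace $Y$
by a congruent element and assume that
\[
\kappa(e)=\pi(Y).
\]
The decomposition $V=\ker e\oplus\operatorname{im}e$ is orthogonal. Let
$Y_0,Y_1$ be the diagonal blocks of $Y$, of sizes $n_0,n_1$. Write the
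determinant congruence in the variables $u$, $u+s$, $t$, and take the leading
coefficient in $u+s$, respectively in $u$. We get
\begin{equation}\label{eq_blocks}
\det(u+Y_\varepsilon)\equiv
\prod_{i\equiv\varepsilon\ (2)}\bigl(u+\lfloor i/2\rfloor\bigr)^{m_i}
\qquad(\varepsilon=0,1).
\end{equation}

\noindent\emph{The case $p=2$ in characteristic $0$.} Here $X'=e-2Y$ lies in
$\fg$. Dividing one block of rows by $2$, we find
\[
2^{-n_\varepsilon}\det(\varepsilon+2u-X')\equiv\det(u+Y_\varepsilon).
\]
Let $\bar\fm$ be the maximal ideal for $\bar E$. By \eqref{eq_blocks}, the
eigenvalues of $X'$ are congruent modulo $2\bar\fm$ to the integers $i$, with
multiplicities $m_i$. Now $(\ZZ+2\bar\fm)/2\bar\fm=\ZZ/4$. The resulting grading
of $V$ is Galois invariant, and it comes from a maximal torus as in the odd
case.

\smallskip

\noindent\emph{The case of characteristic $2$.} Put $Y'=Y_0\oplus Y_1$. For
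$a=0,1,2,3$, let $V_a$ be the summand on which $e$ acts by $a$ and $Y'$ has
residual eigenvalue $\lfloor a/2\rfloor$. This grading is defined over $E$ and
has the required dimensions. We now work over $\bar E$.

The idempotent $e\in\fg$ is $d\nu(1)$ for a cocharacter $\nu$ of a maximal torus
$T$. Let $\sigma(t)=1-e+te$ and let $S\subset\GL(V)$ be the image of $\sigma$.
Let $\nu'$ act with weight $\lfloor i/2\rfloor$ where $\nu$ has weight $i$. Then
$\nu=\sigma+2\nu'$, so $\nu'$ is a cocharacter of the torus $TS$. Expanding
$\nu(1+s)$ gives $\kappa(e)=\pi(d\nu'(1))$, whence $Y-d\nu'(1)\in\fg$. Let $C$
be the connected centralizer of $\nu(\mu_2)=\sigma(\mu_2)$ in $G$. Taking
$\mu_2$--invariant parts, we get
\begin{equation}\label{eq_LieC}
Y'-d\nu'(1)\in\Lie C .
\end{equation}
So $Y'$ lies in the Lie algebra of the smooth group $CS$. After conjugating
$(T,\nu)$ by an element of $C$, we may assume that $Y'_s$ is tangent to $TS$;
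the proof of \eqref{eq_LieC} applies to the new pair. The residue of
$d\chi(Y'_s)$ defines a homomorphism $X^*(TS)\to\ZZ/2$. Lift it to a cocharacter
$\psi$ of $TS$. Our grading is given by the restriction of $\sigma+2\psi$ to
$\mu_4$.

It remains to see that this restriction takes values in $T$. Since $S\cap C$
centralizes $T$, it lies in $T$, so $TS/T=CS/C$. For a character $\chi$ of this
quotient, \eqref{eq_LieC} gives
$d\chi(Y'_s)=d\chi(Y')=\langle\chi,\nu'\rangle$. Therefore
$\langle\chi,\sigma+2\psi\rangle\equiv\langle\chi,\nu\rangle=0$ modulo $4$.
\end{proof}

\subsection{Maximal triples have certificates}
We return to an arbitrary $\Xi$. Let $\lambda$ be a small cocharacter of $G$
defined over $E$, and put $H=d\lambda(1)$. The spaces $V,\fe,\fs,\fg$ are graded
by the weights of $\lambda$. A norm is \emph{graded} if it has an orthogonal
basis of weight vectors. We define three operations on admissible triples.

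\smallskip

(A) Replace $\bc$ by $(\alpha,\beta_\alpha,\gamma-h)$, where
$h=\vol\beta-\vol\beta_\alpha\ge0$.

\smallskip

(B) In each of the three spaces $U$, take an orthogonal basis adapted to the
filtration $U_{\ge i}$. Replace each vector by its component of lowest
$\lambda$--weight, and keep the numbers $a_i$. This gives a graded triple
$\bc^\flat$. On $U_i$ it is the norm induced on $U_{\ge i}/U_{>i}$.

\smallskip

(C) Suppose that $\bc$ is graded and exact and that $\gamma(H)<0$. Take an
orthogonal basis of weight vectors of $\fg$ which contains $H$, and raise the
value of $H$ to $0$.

\begin{lemma}\label{lem_ops}
These operations preserve admissibility. Operation \emph{(A)} increases $\Phi$
by $h$, \emph{(B)} preserves $\Phi$, and \emph{(C)} increases it strictly.
\end{lemma}

\begin{proof}
The assertions on $\Phi$ are clear. For (A), admissibility follows from
\eqref{eq_cramer}.

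(B) The change of basis is an isometry $g_U$ from the new norm to the old one,
and $g_U-1$ raises $\lambda$--weights. On $\fe$ we take for $g_\fe$ the
conjugation by $g_V$. If $f:U\to U'$ is a structure map, then $g_{U'}^{-1}fg_U$
is integral for $\bc^\flat$. In bases of weight vectors, the coefficients of the
equivariant map $f$ are the coefficients of $\lambda$--weight zero of
$g_{U'}^{-1}fg_U$. So $f$ is integral for $\bc^\flat$.

(C) The inclusion and the bracket remain integral, because $H$ acts on each
weight space by an integer. Let $p=2$. Extend scalars as in the definition of
integrality. The new ball $\fg^\circ$ is then a Lie algebra spanned by $H$ and
by vectors of the old ball, and we must show that $\kappa_j$ sends it into
$\fs^\circ$. This holds for these generators. Indeed $\kappa_j(H)=\pi(B_j)$,
where $B_j$ acts in weight $i$ by the integer $(i^{2^j}-i)/2$ in characteristic
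$0$, and by $\binom i2$ in characteristic $2$.

In the ring $\fe^\circ/2\fe^\circ$, let $\fl_j$ be the span of the elements
$x^{2^i}$, where $i\le j$ and $x$ runs over the generators. Since
$\operatorname{ad}(x^{2^i})=(\operatorname{ad}x)^{2^i}$, we have
$[\fl_j,\fl_j]\subset\fl_0$. The identity $(x+x')^2=x^2+x'^2+[x,x']$ then shows
that squaring sends $\fl_j$ into $\fl_{j+1}$. So $X^{2^j}\in\fl_j$ for all
$X\in\fg^\circ$. Finally, the elements $Z\in\fe^\circ$ in the domain of $\kappa$
with $\kappa(Z)\in\fs^\circ$ form a module containing $2\fe^\circ$. Hence
$\kappa_j(X)\in\fs^\circ$ for $j\le 2n+1$.
\end{proof}

\begin{proposition}\label{prop_key}
Let $\mathcal C$ be a set of admissible triples which is stable under
\emph{(A), (B), (C)}, and let $\bc$ maximize $\Phi$ on $\mathcal C$. Then $\bc$
and $\bc^\flat$ are exact, $\gamma^\flat(H)\ge0$, and $\bc$ has a certificate.
\end{proposition}

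\begin{proof}
The triple $\bc^\flat$ is also maximal, so the first assertions follow from
Lemma \ref{lem_ops}. The element $X=g_\fg(H)$ lies in $\fg^\circ$ and in
$H+\fg_{>0}$. It has the same characteristic polynomial as $H$, which settles
the case of odd $p$.

Let $p=2$ and $B=B_{n+1}$. In weight $i$, the operator $B$ acts by an integer
congruent to $\binom i2$ modulo $2$. By equivariance,
$\kappa_{n+1}(X)\in\pi(B)+\fs_{>0}$. Start with $Y=g_\fe(B)$. The error
$\kappa_{n+1}(X)-\pi(Y)$ lies in $\fs^\circ\cap\fs_{\ge i}$ with $i=1$. Its
component of weight $i$ has $\beta^\flat$--value $\geq 0$. As $\bc^\flat$ is
exact and graded, this component is $\pi(Z)$ for some $Z\in\fe_i$ with
$\alpha^\flat(Z)\ge0$. Adding $g_\fe(Z)$ to $Y$ pushes the error into
$\fs^\circ\cap\fs_{\ge i+1}$. After finitely many steps we have
\[
Y\in\fe^\circ\cap(B+\fe_{>0}),\qquad \pi(Y)=\kappa_{n+1}(X).
\]
The determinant congruence holds because $X$ and $Y$ are triangular. The
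eigenvalues of $D_0$ are even integers, so $D_0^n\in2\fe^\circ$. By
\eqref{eq_D} we get $D_n\in2\fe^\circ$, and then $D_j\in4\fe^\circ$ for $j>n$.
Thus $\kappa_j(X)\equiv\kappa_{n+1}(X)$ for $j>n$.
\end{proof}

\section{Annuli and discs}\label{sec_fam}

In this section $K$ denotes any complete field of residue characteristic $p$
whose value group is a nonzero discrete subgroup of $\QQ$.

A \emph{model} over a $K$--algebra $A$ consists of a semisimple simply connected
closed subgroup scheme $G\subset\GL_{n,A}$ whose fibres are separating,
normalized reference bases of $\fg$ and $\fs$, and an invariant $I$ with
$I(\wp)\in A^\times$. The structure maps are then defined over $A$. By Lemmas
\ref{lem_sep} and \ref{lem_inv}, a nontrivial semisimple simply connected group
over a field containing $K$ has a model over a finitely generated subalgebra. A
\emph{family} on an affinoid is a model over its ring of functions. For a family
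defined at $\eta_r$, we write $\delta(r)$ for the number $\delta$ attached to
$\cH(\eta_r)$.

\subsection{Annuli}
Consider a family on the closed annulus $r_0\le v(y)\le r_1$, where $r_0<r_1$
are rational. Let $\cA$ be the ring of series $f=\sum_{i\in\ZZ}a_iy^i$ with
$v_{r_0}(f)>-\infty$ and $v_{r_1}(f)>-\infty$. These are the bounded functions
on the open annulus. Each $v_r$ with $r\in[r_0,r_1]$ is a valuation on $\cA$.
The function $r\mapsto v_r(f)$ is concave, and it is therefore affine when $f$
is a unit.

\begin{lemma}\label{lem_interp}
For $j=0,1$, let $\bc_j$ be an admissible triple over $\cH(\eta_{r_j})$ with
rational weights. There are $\cA$--bases of $V,\fs,\fg$ and an affine function
$a(r)$ with rational coefficients such that:

\emph{(1)} these bases are orthogonal for $\bc_j$, with weights $a(r_j)$;

\emph{(2)} $v_r(c_\mu)\ge\langle\mu,a(r)\rangle$ for all $\mu$ and all
$r\in[r_0,r_1]$;

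\emph{(3)} the function $\ell(a(r))-v_r(\Delta)$ is affine and takes the value
$\Phi(\bc_j)$ at $r_j$.

\noindent Consequently $\delta$ is concave on $\QQ\cap[r_0,r_1]$.
\end{lemma}

\begin{proof}
By density, $\bc_j$ has orthogonal bases over $K(y)$. It therefore extends to an
admissible triple over the fraction field of $\cA$, which gives a meaning to
(1). Lemma \ref{app_annulus} provides the bases. We interpolate the weights
linearly. Then (2) holds by concavity, and (3) holds because $\Delta$ is a unit.
For the last assertion, apply this on a subinterval to the maximal triples of
Lemma \ref{lem_delta}.(2).
\end{proof}

\begin{proposition}\label{prop_affine}
Assume that $\delta$ is affine on $\QQ\cap[r_0,r_1]$ and that $G$ is isotropic
at $\eta_r$ for some $r\in(r_0,r_1)$. Then $G$ is isotropic at every point of
the open annulus.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem_interp} to maximal triples. At each point $\xi$ of the open
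annulus, the bases and the weights $a(v(y(\xi)))$ define an admissible triple
$\bc(\xi)$. Since isotropy is open, we may take $r$ irrational.

The triple $\bc(\eta_r)$ is maximal. Indeed, suppose that a triple with larger
$\Phi$ exists, and choose its bases over $K(y)$. Raise $\beta$ and lower
$\gamma$ by a small constant, so that all inequalities in \eqref{eq_LP} become
strict. By continuity, the same bases and weights give at a nearby rational
point $r'$ an admissible triple with $\Phi>\Phi(\bc(\eta_{r'}))=\delta(r')$,
which is absurd.

By Lemma \ref{lem_small} and Proposition \ref{prop_key}, the triple
$\bc(\eta_r)$ is exact and has a certificate $(X,Y)$. Each coordinate $f$ of $X$
or $Y$ satisfies $v_r(f)\ge b(r)$, where $b$ is an affine function with rational
coefficients determined by $a$. We replace $f$ by $0$ if the inequality is
strict, and by its dominant monomial otherwise. The new pair is still a
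certificate. As $r$ is irrational, the monomials kept satisfy $v_s(f)=b(s)$ for
all $s$. So $(X,Y)$ lies in $\fg^\circ\times\fe^\circ$ at every point $\xi$.

Each congruence of Definition \ref{def_cert} now concerns an element $g\in\cA$
and an affine function $b$, where $v_s(g)-b(s)$ is concave, nonnegative on
$(r_0,r_1)$, and positive at $r$. Such a function is positive on $(r_0,r_1)$. So
the congruence holds at every $\xi$.

For some maximal minor $g$ of $\pi$, the concave nonnegative function
$v_s(g)-\langle\mu_g,a(s)\rangle$ vanishes at $r$, hence identically. A single
monomial of $g$ then dominates on the whole open annulus, so every $\bc(\xi)$ is
exact. We conclude by Proposition \ref{prop_cert}.
\end{proof}

The next statement plays the role that loop torsors play in the tame case.

\begin{theorem}\label{thm_annulus}
There is a set $\Sigma\subset\QQ\cap(r_0,r_1)$, with no accumulation point in
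$(r_0,r_1)$, such that each component $J$ of $(r_0,r_1)\setminus\Sigma$
satisfies one of the following:

\emph{(a)} $G$ is anisotropic at $\eta_r$ for all $r\in J$;

\emph{(b)} $G$ is isotropic at all points $\xi$ with $v(y(\xi))\in J$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_affine}, it is enough to show that $\delta$ is affine
on a small interval on each side of any $r\in(r_0,r_1)$, and that the two affine
functions agree when $r$ is irrational. Normalize by $v(K^\times)=\ZZ$. Lemma
\ref{lem_delta}.(2) gives $N\delta(a/b)\in\frac1b\ZZ$. So the chord of $N\delta$
between two fractions $a/b$ and $a'/b'$ with $a'b-ab'=1$ has integer
coefficients.

Choose an increasing sequence of rationals tending to $r$ in which consecutive
terms are related in this way. By concavity, the slopes of the chords are
nonincreasing and bounded below. They are integers, so they are eventually
constant. Hence $N\delta$ is affine with integer coefficients just to the left
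of $r$. The same holds on the right. A concave function is continuous, so the
two affine functions agree at $r$. If $r$ is irrational, they are equal.
\end{proof}

\begin{corollary}\label{cor_gauss}
Let $E$ be a complete extension of $K$ with value group contained in $\QQ$, and
let $G$ be a semisimple simply connected $E$--group. If $G$ is isotropic over
the completion of $E(y)$ for some $v_r$, then it is isotropic over $E$.
\end{corollary}

\begin{proof}
By openness, $G$ is isotropic on some annulus $r<v(y)<r'$. If the value group of
$E$ is dense, this annulus has an $E$--point. If it is discrete, consider the
constant family over $E$. The function $\delta$ is concave and bounded on $\QQ$,
hence constant. Apply Proposition \ref{prop_affine} to an annulus which contains
$\eta_r$ and the point $y=1$.
\end{proof}

\subsection{Discs}
Consider a family on the closed disc $v(y)\ge r_0$, and let $r>r_0$, both
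numbers being rational. Put $\gk=\gr K$, and let $\cT$ be the ring of the
smaller disc $v(y)\ge r$. Then $\gr\cT=\gk[y]$, with $y$ in degree $r$. For a
point $\xi$ of the smaller disc, the kernel of $\gk[y]\to\gr\cH(\xi)$ is a
homogeneous prime ideal. It is zero only if $\xi=\eta_r$. Otherwise it is
generated by an irreducible polynomial $Q$, whose degree in $y$ we denote by
$m(\xi)$.

\begin{theorem}\label{thm_disc}
Assume that $G$ is isotropic at $\eta_r$. Then $G$ is isotropic at each point
$\xi\neq\eta_r$ of the smaller disc such that
\[
m(\xi)>\sigma:=\frac{\delta(r)-\delta(r_0)}{r-r_0}.
\]
\end{theorem}

By Lemma \ref{lem_delta}.(1), the number $\sigma$ can be bounded independently
of the ramification of $K$. This uniformity is what we shall use.

\begin{proof}
Let $\lambda$ be a small cocharacter over $\cH=\cH(\eta_r)$. Let $\bc$ be a
maximal triple over $\cH$ with rational weights. Replacing it by $\bc^\flat$, we
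may assume that it is graded and exact and that $\gamma(H)\ge0$ (Proposition
\ref{prop_key}).

The spaces $\gr V$, $\gr\fs$, $\gr\fg$ over the graded field $\gr\cH$ carry the
reductions of the structure maps. Their homogeneous bases are exactly the
reductions of the orthogonal bases of $\bc$. In such bases, with weights $a$,
the reduced maps have as coefficients the classes $\bar c_\mu$ of the $c_\mu$ in
degree $\langle\mu,a\rangle$. By Lemma \ref{app_disc}, the triple $\bc$ has
orthogonal bases which are bases over $\cT$. We call them \emph{standard}. For
the standard bases, $c_\mu\in\cT$ and $\bar\Delta$ is a constant.

Give $\cH$ the valuation $\nu(f)=(v_r(f),\ord_Q\bar f)$, with values in
$\Xi=\QQ\times\ZZ$ ordered lexicographically. Let $\mathcal C$ be the set of
admissible triples for $\nu$ whose first component is $\bc$. It is stable under
(A), (B), (C), because $\bc$ is exact, is graded, and has $\gamma(H)\ge0$. The
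standard bases with the weights $(a,0)$ define an element $\bc_Q\in\mathcal C$
with $\Phi(\bc_Q)=(\delta(r),0)$.

\begin{claim}
The triple $\bc_Q$ maximizes $\Phi$ on $\mathcal C$.
\end{claim}

We first put norms on the three graded spaces at the place $y=\infty$, for the
valuation $-\deg$. Apply Lemma \ref{lem_interp} to $\bc$ and to a maximal triple
at $r_0$. The graded ring of $(\cA,v_r)$ is the completion of $\gr\cH$ at
infinity. Over it, declare the reductions of the interpolating bases to be
orthogonal, with weights $b=-a'$, where $a'$ is the slope of $a(\cdot)$.
Apply part (2) of the lemma to the monomial of $c_\mu$ which gives the leading
term of $\bar c_\mu$. Together with part (3), this yields
\begin{equation}\label{eq_infty}
\langle\mu,b\rangle\le-\deg\bar c_\mu\ \text{ if }\bar c_\mu\ne0,
\qquad \ell(b)+\deg\bar\Delta=-\sigma .
\end{equation}
The first relation says that the reduced maps are integral at infinity, and the
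second computes the volume there. So \eqref{eq_infty} holds in any homogeneous
bases which are orthogonal at infinity, $b$ being their weights.

Suppose now that some element of $\mathcal C$ has $\Phi=(\delta(r),\tau)$ with
$\tau\ge1$. Rescale its bases so that the second components of the weights
vanish. Their reductions span lattices over $\gk[y]_{(Q)}$ which are preserved
by the reduced maps. Take the $\gk[y]$--lattices which agree with these at $Q$
and with the standard ones at all other primes. By Lemma \ref{app_birkhoff},
they have homogeneous bases which are orthogonal at infinity, say with weights
$b$. In these bases the $\bar c_\mu$ are polynomials, and $\bar\Delta$ is a
constant times $Q^{-\tau}$. So \eqref{eq_infty} gives
\[
\langle\mu,b\rangle\le0\ \text{ if }\bar c_\mu\neq0,
\qquad \ell(b)=\tau\,m(\xi)-\sigma>0 .
\]
Lift these bases to orthogonal bases of $\bc$, with weights $a$. For small
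$s>0$, the weights $a+sb$ satisfy the inequalities \eqref{eq_LP} over $\cH$, and
they increase $\Phi$ by $s\,\ell(b)$. This contradicts the maximality of $\bc$
and proves the Claim.

\smallskip

By Proposition \ref{prop_key}, the triple $\bc_Q$ is exact and has a
certificate. Since $\gk[y]$ maps onto the graded residue field at $Q$, we may
assume that the coordinates of the certificate in the standard bases lie in
$\cT$. If $g\in\cT$ and $v_r(g)\ge h$, then $v(g(\xi))\ge h$, and
\[
v(g(\xi))>h\iff\nu(g)>(h,0).
\]
Evaluate the standard bases at $\xi$ and keep their weights. By the equivalence
above, we obtain an exact triple with a certificate over $\cH(\xi)$. We conclude
by Proposition \ref{prop_cert}.
\end{proof}

\section{From divisorial valuations to the other ones}\label{sec_lgp}

We return to the field $K$ of the introduction. A real valuation of $K(x)$
extending $v$ is a point of the analytic line over $K$.

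\begin{proposition}\label{prop_type4}
Let $w$ be such a valuation, with values in $\QQ$ and with algebraic residue
extension. Assume that the separable closure of $K$ in $\cH(w)$ is finite over
$K$. Consider a family on an affinoid neighbourhood $\Omega$ of $w$. If $G$ is
isotropic at all divisorial points of $\Omega$, it is isotropic at $w$.
\end{proposition}

\begin{proof}
After a finite extension of $K$ which does not change $\cH(w)$, we may assume
that $K$ is separably closed in $\cH(w)$. Then all $K$--conjugates of an element
of $\bar K$ are conjugate over $\cH(w)$, so they lie at the same distance from
$x$. Put
\[
\rho=\sup_{a\in\bar K}v(x-a)\in\RR\cup\{\infty\}.
\]
By our hypotheses on $w$, this supremum is not attained. For $r<\rho$, let
$n(r)$ be the least degree over $K$ of an element $a$ with $v(x-a)\ge r$.

\smallskip

\noindent\emph{Step 1: $n(r)\to\infty$ as $r\to\rho$.} Otherwise there are
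elements $a_j$ of one degree $l$ such that $v(x-a_j)$ increases strictly. Their
minimal polynomials $f_j$ satisfy $w(f_j)=l\,v(x-a_j)$. Since $K$ is complete
and discretely valued, the space of polynomials of degree $\le l$ has an
orthogonal basis for $w$. So the values of $w$ on monic polynomials of degree
$l$ are bounded above and lie in finitely many cosets of $v(K^\times)$. This is
a contradiction.

\smallskip

\noindent\emph{Step 2: a generic centre.} Let $x'$ lie in a complete extension
of $\cH(w)$. If $v(x'-x)>v(x-a)$, then $v(x'-a)=v(x-a)$. Hence there is a
rational $r_0<\rho$ such that every $x'$ with $v(x'-x)\ge r_0$ defines a point
of $\Omega$.

Let $r\in(r_0,\rho)$ be rational. Let $M$ be the completion of
$\cH(w)(\epsilon)$ for the monomial valuation with $v(\epsilon)=r$. Put
$z=x-\epsilon$, and let $K'$ be the closure of $K(z)$ in $M$. Choose
$a\in\bar K$ with $v(x-a)>r$. The leading term of $z-a$ is $-\bar\epsilon$,
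which is transcendental over $\gr\bar K$. So the valuation of $K(z)$ is
divisorial, and $K'$ is discretely valued.

The map $y\mapsto z+y$ sends the $K'$--disc $v(y)\ge r_0$ into $\Omega$. We pull
back the family along it. The point $\eta_r$ of this disc lies over a divisorial
point, again because $z+y-a$ has value $r$ and a transcendental leading term.
So $G$ is isotropic at $\eta_r$. The element $\epsilon\in M$ defines a point
$\xi$ of the disc $v(y)\ge r$, and $\xi$ lies over $w$.

\smallskip

\noindent\emph{Step 3: $m(\xi)\ge n(r)$.} Let $f$ be the minimal polynomial of
an element realizing $n(r)$. All its roots $b$ satisfy $v(x-b)\ge r$. So the
leading term $\phi$ of $f(z)$ is a polynomial of degree $n(r)$ in
$\bar\epsilon$ over $\gr\bar K$. If $0\ne g\in K[x]$ has degree $<n(r)$, its
roots satisfy $v(x-b)<r$, and the leading term of $g(z)$ lies in $\gr\bar K$.
Expanding polynomials in powers of $f$, we see that
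$\gr K'\subset(\gr\bar K)(\phi)$. The element $\bar\epsilon$ has degree $n(r)$
over the latter graded field, hence degree at least $n(r)$ over $\gr K'$.

\smallskip

\noindent\emph{Step 4.} The structure constants and $I(\wp)^{-1}$ are bounded on
$\Omega$. By Lemma \ref{lem_delta}.(1), the number $\sigma$ of Theorem
\ref{thm_disc} stays bounded as $r\to\rho$, although the field $K'$ varies. For
$r$ close to $\rho$ we thus have $m(\xi)>\sigma$, and $G$ is isotropic at $\xi$.
So the fibre of $G$ at $w$ is isotropic over $M$. By Corollary \ref{cor_gauss},
it is isotropic over $\cH(w)$.
\end{proof}

\begin{theorem}\label{thm_val}
Let $Z$ be a twisted flag variety of a reductive $F$--group $G$, with
$Z(F_u)\neq\emptyset$ for every divisorial valuation $u$. Let $w$ be a real
valuation of $F$ extending $v$ such that $K(w)/K$ is finite. Then
$Z(F_w)\ne\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $Z(F_w)=\emptyset$. Then $w$ is not divisorial. Let
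$F^h\subset F_w$ be the henselization, let $P$ be a minimal parabolic subgroup
of $G_{F^h}$, and let $G_1$ be the simply connected cover of the derived group
of a Levi subgroup of $P$. The group $G_1$ is anisotropic over $F^h$, hence over
$F_w$. These data are defined over a finite extension $F_1\subset F^h$ of $F$.

The group $G_1$ is isotropic at every divisorial valuation of $F_1$. If not, $P$
would remain minimal over a completion on which $Z$ has a point. The type of $Z$
would then be that of a parabolic subgroup containing $P$. Since this type is
Galois stable, that subgroup would be defined over $F_1$, and we would have
$Z(F_1)\neq\emptyset$.

Choose $x\in F$ such that $F/K(x)$ is finite and separable. If $w$ takes an
irrational value, choose $x$ with $w(x)\notin\QQ$; this is possible because
separating elements are dense. Let $K(x)^h\subset F^h$ be the henselization, and
let $G_2$ be the Weil restriction of $G_1$ from $F^h$ to $K(x)^h$. It is
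semisimple and simply connected, and it is anisotropic over the completion of
$K(x)$. For a large enough finite extension $E_1\subset K(x)^h$ of $K(x)$, it
comes from $R_{F_1E_1/E_1}(G_1)$, and this group is isotropic at every
divisorial valuation of $E_1$.

Choose a model of this group over a finitely generated $K[x]$--algebra with
fraction field $E_1$. The analytic local ring of the line at $w$ is a henselian
valued field, so it contains $E_1$. We obtain a family on an affinoid
neighbourhood of $w$ which is anisotropic at $w$ and isotropic at all divisorial
points.

If $w$ has values in $\QQ$, this contradicts Proposition \ref{prop_type4}.
Otherwise $w$ restricts to $\eta_r$, where $r=w(x)$ is irrational, and the
neighbourhood contains a closed annulus around $\eta_r$. The component $J$ of
Theorem \ref{thm_annulus} which contains $r$ also contains rational numbers. It
therefore satisfies neither (a) nor (b), a contradiction.
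\end{proof}

\begin{theorem}\label{thm_lgp}
Let $Z$ be a twisted flag variety of a reductive $F$--group. Assume that $Z$ has
a point over the completion at every discrete valuation coming from a model, and
over $F\otimes_KL$ for every infinite separable algebraic extension $L/K$. Then
$Z(F)\neq\emptyset$.
\end{theorem}

\begin{proof}
By \cite[cor.~4.7]{GP}, which has no hypothesis on $p$, the variety $Z$ has an
$F$--point as soon as $Z(F_w)\ne\emptyset$ for every rank one valuation $w$ of
$F$. If $K(w)/K$ is infinite, the second assumption applies. So let $K(w)/K$ be
finite.

If $w$ is trivial on $K$, it comes from a closed point of the curve, and the
first assumption applies. If $w|_K$ is equivalent to $v$, Theorem \ref{thm_val}
applies. No other case occurs. Indeed, the henselization of $K$ at $w$ would
then be henselian for two independent valuations, hence separably closed by
F.~K.~Schmidt's theorem, and $K(w)/K$ would be infinite.
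\end{proof}

\begin{remark}\label{rem_gap}
The finiteness of $K(w)/K$ serves to keep all the conjugates of an approximation
of $x$ inside a single disc. In general, Step 3 of Proposition \ref{prop_type4}
bounds $m(\xi)$ from below only by the number of conjugates which stay in the
disc, and this number can be bounded when $K(w)/K$ is infinite. We do not know
whether Theorem \ref{thm_val} holds for all groups at such valuations. A
positive answer would remove condition (ii) from Theorem \ref{main2}.
\end{remark}

\section{Appendix: orthogonal bases}

We use the notation of section \ref{sec_fam}. The first lemma is a form of the
freeness of reflexive modules over a regular local ring of dimension two. The
last one is a form of the Birkhoff--Grothendieck theorem.

\begin{lemma}\label{app_annulus}
For $j=0,1$, let $\alpha_j$ be a norm on $\operatorname{Frac}(\cA)^l$ for the
valuation $v_{r_j}$, with rational weights. Then $\cA^l$ has a basis which is
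orthogonal for both norms.
\end{lemma}

\begin{proof}
After rescaling, we may assume that both valuations and both norms take integer
values. For $(a,b)\in\ZZ^2$, put
\[
M_{a,b}=\{f\in\cA^l:\ \alpha_0(f)\ge a,\ \alpha_1(f)\ge b\},
\]
and define $R_{a,b}\subset\cA$ in the same way with $v_{r_0}$ and $v_{r_1}$. Then
$M=\bigoplus M_{a,b}$ is a graded module over $R=\bigoplus R_{a,b}$. Let $s_0$
and $s_1$ be the element $1$ placed in degrees $(-1,0)$ and $(0,-1)$. They form
a regular sequence on $M$, because
$M_{a+1,b}\cap M_{a,b+1}=M_{a+1,b+1}$. The same holds on $R$.

The part of degree $(a,b)$ of $(s_0,s_1)^h$ consists of the series in $R_{a,b}$
all of whose terms satisfy $v_{r_0}+v_{r_1}\ge a+b+h$. So $R$ is
$(s_0,s_1)$--adically complete in each degree. Moreover $R/(s_0,s_1)$ is a graded
field, whose nonzero homogeneous elements are the classes of the monomials.
Hence $R$ is noetherian and local in the graded sense.

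The module $M$ embeds in a shift of $R^l$, so it is finitely generated. The
Koszul complex gives $\operatorname{Tor}_1^R(M,R/(s_0,s_1))=0$, so $M$ is free
by Nakayama's lemma. Let $(e_i)$ be a homogeneous basis, of degrees
$(a_i,b_i)$. Then $M_{a,b}=\bigoplus R_{a-a_i,\,b-b_i}\,e_i$. Letting $b$,
respectively $a$, tend to $-\infty$ gives the result.
\end{proof}

\begin{lemma}\label{app_disc}
Every norm on $\cH(\eta_r)^l$ with rational weights has an orthogonal basis
which is a basis of $\cT^l$.
\end{lemma}

\begin{proof}
Argue as above with a single filtration. The Rees module of $\cT^l$ is finitely
generated, so $\gr(\cT^l)$ is a finitely generated graded $\gk[y]$--module. It
is torsion free, hence free. Lifts of a homogeneous basis are orthogonal, and
they generate $\cT^l$ by completeness.
\end{proof}

\begin{lemma}\label{app_birkhoff}
Let $M$ be a graded free $\gk[y]$--module of finite rank. Suppose that its
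extension to the completion of $\gr\cH(\eta_r)$ at infinity carries a norm with
rational weights, for the valuation $-\deg$. Then $M$ has a homogeneous basis
which is orthogonal for this norm.
\end{lemma}

\begin{proof}
For a homogeneous basis $(e_i)$ of $M$, the sum of the norms of the $e_i$ lies
in a discrete set. It is at most the norm of $\bigwedge e_i$, which does not
depend on the basis. Choose a basis for which this sum is maximal. If it is not
orthogonal, there is a homogeneous combination $\sum c_iy^{n_i}e_i$, with
$c_i\in\gk$, whose nonzero terms all have the same norm and whose sum has a
larger norm. We may assume that the least exponent which occurs is $n_j=0$.
Replacing $e_j$ by this combination gives a basis with a larger sum, a
contradiction.
\end{proof}

\end{document}
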